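\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\def\hil{\mathcal H}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\N{\mathcal N}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\I{\mathfrak I}
\def\bC{\mathbb C}
\def\bV{\mathbf V}
\def\vfi{\varphi}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\centerline{\LARGE\bf Quantum $f$-divergences and reversibility}
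\medskip
\centerline{\LARGE\bf in given dimensions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hiai, Mosonyi, Petz and B\'eny proved that an operation from a $d_1$-level to a $d_2$-level system can be reversed on two states if it preserves their $f$-divergence, provided that the representing measure of the operator convex function $f$ has at least $d_1^2+d_2^2$ points in its support. They asked how far this condition can be weakened. We determine, for every pair $(d_1,d_2)$, exactly which continuous operator convex functions on $[0,+\infty)$ have this property. The optimal number of points is $\min\{d_1-1,d_2\}$, except in four families of dimension pairs, where one more point is needed. The exceptions come from sporadic examples in dimensions $2$ and $4$, which exist only when the support is invariant under a map $t\mapsto\gamma/t$. The same classification holds for the correctability of quantum codes.
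\end{abstract}

\section{Introduction}

A measure of distinguishability cannot increase under a quantum operation, so it is preserved by any operation that can be undone. Petz \cite{P2,P3} discovered that the converse holds for the relative entropy. Hiai, Mosonyi, Petz and B\'eny \cite{HMPB} studied the converse for the quantum $f$-divergences $S_f$ of \cite{P1}. An operator convex $f$ is a mixture of a quadratic polynomial and the functions $\vfi_t(x):=-x/(x+t)$, with a mixing measure $\mu_f$. By Theorem 5.1 of \cite{HMPB}, preservation of $S_f$ by a $2$-positive operation implies reversibility if $\supp\mu_f$ has at least as many points as the spectra of the input and output relative modular operators together. In terms of the dimensions, the requirement is $|\supp\mu_f|\ge d_1^2+d_2^2$ \cite[Theorem 7.1]{HMPB}. How much this can be lowered is left open in Remark 5.6 and Section 7 of that paper.

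The closest later work is that of Jen\v cov\'a \cite{Jen}, who showed that one point is not always enough. The quadratic function is also insufficient \cite[Remark 5.4]{HMPB}; its equality case is analyzed in \cite{HM}, where the support condition is retained for general $f$. Recent work extends the reversibility theorem to positive maps for the relative entropy and R\'enyi divergences \cite{LW,JL}, and to a family of deformed $f$-divergences \cite{CC}. It does not treat measures with small support.

Here we solve the problem for the class of maps considered in \cite{HMPB}. Theorem \ref{thm:main} in Section \ref{sec:main} lists, for each continuous operator convex $f$, all dimensions in which an irreversible operation can preserve $S_f$. In Section \ref{sec:equality} we turn preservation of $S_{\vfi_t}$ into an intertwining relation for the solution of a Sylvester equation. Section \ref{sec:intertwiners} is the core of the paper: it decides when intertwining for finitely many $t$ forces intertwining for all $t$. The necessary dimensions are derived in Section \ref{sec:bounds}, and matching examples are built in Section \ref{sec:examples}. Section \ref{sec:codes} gives the application to error correction.

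\section{Quantum $f$-divergences: definitions and the main result}\label{sec:main}

Let $\A_i\subset\B(\hil_i)$, $i=1,2$, be unital $C^*$-algebras, with $d_i:=\dim\hil_i<\infty$. Powers of a positive operator $A$ are taken on its support, so $A^0$ is its support projection. For positive $A=\sum aP_a$ and $B=\sum bQ_b$ with $A^0\le B^0$, put
\[
S_f(A\|B):=\sum_{a}\sum_{b>0}bf(a/b)\Tr P_aQ_b,\qquad \Delta:X\mapsto AXB^{-1}.
\]
A map $\Phi:\A_1\to\A_2$ is \emph{substochastic} if $\Phi^*(X)^*\Phi^*(X)\le\Phi^*(X^*X)$ for all $X$. This includes the \emph{channels}, i.e., the completely positive trace-preserving maps. We call $(A,B,\Phi)$ an \emph{admissible triple} if $A,B\in\A_1$ are positive, $A^0\le B^0$, $\Phi$ is substochastic and $\Tr\Phi(B)=\Tr B$. Objects belonging to the output pair $\tilde A:=\Phi(A)$, $\tilde B:=\Phi(B)$ carry a tilde. The triple is \emph{reversible} if some channel maps $\tilde A$ to $A$ and $\tilde B$ to $B$.

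For an admissible triple, $\Tr\tilde A=\Tr A$, and $S_f(\tilde A\|\tilde B)\le S_f(A\|B)$ for every operator convex $f$ on $[0,+\infty)$ \cite[Lemma 3.2, Theorem 4.3]{HMPB}. If $f$ is also continuous, then by \cite[Theorem 8.1]{HMPB} it has a unique representation
\begin{equation}\label{rep}
f(x)=f(0)+a_fx+b_fx^2+\int_{(0,\infty)}\Big(\frac{x}{1+t}+\vfi_t(x)\Big)\,d\mu_f(t),\qquad b_f\ge0,\ \ \mu_f\ge0 .
\end{equation}
A discontinuous $f$ differs from such a function by a positive multiple of $\mathbf 1_{\{0\}}$, which is itself operator convex.

\begin{defin}
The function $f$ \emph{detects reversibility in dimensions} $(d_1,d_2)$ if every admissible triple in these dimensions with $S_f(\tilde A\|\tilde B)=S_f(A\|B)$ is reversible. A finite set $T\subset(0,\infty)$ is \emph{symmetric} if it is invariant under $t\mapsto\gamma/t$ for some $\gamma>0$.
\end{defin}

Sets of one or two points are symmetric. An increasing list of three points is symmetric if and only if $t_1t_3=t_2^2$, and one of four points if and only if $t_1t_4=t_2t_3$.

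\begin{thm}\label{thm:main}
Let $f$ be continuous and operator convex on $[0,+\infty)$, and let $T:=\supp\mu_f\subset(0,\infty)$ and $m:=|T|$. Then $f$ fails to detect reversibility in dimensions $(d_1,d_2)$ if and only if $d_1\ge n_1$ and $d_2\ge n_2$ for one of the following pairs $(n_1,n_2)$ that applies to $f$:
\[
\begin{array}{l|cc}
 & b_f=0 & b_f>0\\ \hline
\text{any finite } m & (m+2,\,m+1) & (m+2,\,m+2)\\
m=1 & (2,2) & (2,4)\\
m=2 & (4,2) & \text{none}\\
m=3,\ T\text{ symmetric} & (4,4) & (4,8)\\
m=4,\ T\text{ symmetric} & (8,4) & \text{none}
\end{array}
\]
Whenever $f$ fails, it fails for two density operators and a channel.
\end{thm}

The existence of an example for the entry $(2,2)$ is due to Jen\v cov\'a \cite[Example 1]{Jen}.

\begin{cor}\label{cor:number}
Let $s(d_1,d_2)$ be the least $s$ such that every operator convex $f$ with $|\supp\mu_f|\ge s$ detects reversibility in dimensions $(d_1,d_2)$. Then
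\[
s(d_1,d_2)=\min\{d_1-1,\,d_2\},
\]
except in the following four cases, where it is larger by one:
\[
d_1=2,\ d_2\ge2;\qquad d_2=2,\ d_1\ge4;\qquad d_1=4,\ d_2\ge4;\qquad d_2=4,\ d_1\ge8 .
\]
\end{cor}
\begin{proof}
Read off the table. If a discontinuous $f$ gives equality, so does its continuous part, since both summands are monotone.
\end{proof}

\section{Equality in the monotonicity}\label{sec:equality}

Fix an admissible triple with $B\ne0$. Restrict $\Phi$ to a map from $B^0\A_1B^0$ to $\tilde B^0\A_2\tilde B^0$, where it is trace-preserving \cite[Lemma 3.2]{HMPB}, and extend it to the full matrix algebras by means of the trace-preserving conditional expectations. This changes neither the divergences nor reversibility, and does not increase the dimensions. Hence we assume that $\A_i=\B(\hil_i)$, that $B$ and $\tilde B$ are invertible, and that $\Psi:=\Phi^*$ is unital.

For $0<t<\infty$ let $Y_t:=\Delta(\Delta+t)^{-1}I$. This is the unique solution of
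\begin{equation}\label{sylv}
A(I-Y)=tYB,
\end{equation}
and $S_{\vfi_t}(A\|B)=-\Tr BY_t$. Put also $Y_0:=A^0$, $Y_\infty:=AB^{-1}$ and $\vfi_\infty(x):=x^2$, and define
\[
E:=\{t\in(0,\infty]:\ S_{\vfi_t}(\tilde A\|\tilde B)=S_{\vfi_t}(A\|B)\}.
\]
Each term of \eqref{rep} is monotone, and $S_{\vfi_t}$ is continuous in $t$. So a continuous $f$ gives equality if and only if $\supp\mu_f\subset E$ and, in case $b_f>0$, also $\infty\in E$.

Diagonalizing the Choi matrix, we write $\Psi(W)=\sum_{i=1}^k\epsilon_iV_i^*WV_i$ with signs $\epsilon_i=\pm1$ and linearly independent $V_i:\hil_1\to\hil_2$. By independence, $\sum_i\epsilon_iV_i^*WX_i=0$ for all $W$ forces all $X_i=0$. Let $\N$ be the commutant of the operators $V_i^*V_j$. The row $\bV:=[V_1,\dots,V_k]$ is surjective, as $\tilde B>0$. With the polar decomposition $\bV=\mathbf U|\bV|$, the map $\pi(X):=\mathbf UX^{\oplus k}\mathbf U^*$ is unital and completely positive. For $X\in\N$, the operator $X^{\oplus k}$ commutes with $|\bV|$, so $\pi(X)V_i=V_iX$. Thus
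\begin{equation}\label{pi}
\Psi\big(\pi(X)\pi(X')\big)=XX',\qquad X,X'\in\N .
\end{equation}

\begin{lemma}\label{lem:single}
\begin{enumerate}
\item $V_iA^0=\tilde A^0V_iA^0$.
\item If $t\in E$ then $\tilde Y_tV_i=V_iY_t$. If moreover $t<\infty$, then
\[
\tilde Y_t^*V_iA^0=V_iY_t^*\qquad\text{and}\qquad A^0V_i^*V_jY_t=Y_tV_i^*V_j .
\]
\item If $0<t<\infty$, and either $\Psi(\tilde Y_t)=Y_t$ or $Y_t\in\N$, then $t\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $X=W(I-\tilde A^0)$ we have $\Tr A\Psi(X)^*\Psi(X)\le\Tr\tilde AX^*X=0$. So $\Psi(W(I-\tilde A^0))A^0=0$ for all $W$.

(ii) We use the familiar variational description of these divergences (cf.\ \cite{Ko}). The strictly convex functions
\[
J_t(Y):=\Tr A(I-Y)(I-Y)^*+t\Tr BY^*Y,\qquad J_\infty(Y):=\Tr BY^*Y-2\operatorname{Re}\Tr AY
\]
are minimized at $Y_t$ and $Y_\infty$, with minima $-tS_{\vfi_t}(A\|B)$ and $-S_{\vfi_\infty}(A\|B)$. The Schwarz inequality gives $J_t(\Psi(W))\le\tilde J_t(W)$. Let $t\in E$, and drop the index $t$. Then $\Psi(\tilde Y)=Y$ and $\Psi(\tilde Y^*\tilde Y)=Y^*Y$, and for $t<\infty$ also $A^0\Psi(\tilde Y\tilde Y^*)A^0=YY^*$.

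Recall that $\Psi(X^*X)=\Psi(X)^*\Psi(X)$ implies $\Psi(WX)=\Psi(W)\Psi(X)$ for all $W$ \cite[Lemma 3.9]{HMPB}. Hence $\Psi(W\tilde Y)=\Psi(W)Y$, which is the first claim. Let $t<\infty$. As $Y=A^0Y$,
\[
\Psi\big((\tilde Y^*\tilde Y)^2\big)=Y^*\Psi(\tilde Y\tilde Y^*)Y=(Y^*Y)^2 .
\]
Therefore $\Psi(W\tilde Y^*)Y=\Psi(W\tilde Y^*\tilde Y)=\Psi(W)Y^*Y$. If $v\in\ran A$ and $Y^*v=0$, then $\|\Psi(W\tilde Y^*)v\|^2\le\|W\|^2\<v,\Psi(\tilde Y\tilde Y^*)v\>=0$. Together these give $\Psi(W\tilde Y^*)A^0=\Psi(W)Y^*$, which is the second claim. The third follows from the first two.

(iii) In the first case $\Tr\tilde B\tilde Y_t=\Tr BY_t$. In the second, $\tilde J_t(\pi(Y_t))=J_t(Y_t)$ by \eqref{pi}.
\end{proof}

The reversal map in the next lemma follows a construction in \cite[Section 3.2]{Jen}.

\begin{lemma}\label{lem:rev}
The following are equivalent: (a) the triple is reversible; (b) $(0,\infty)\subset E$; (c) $Y_t\in\N$ for all $t\in(0,\infty)$.
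\end{lemma}
\begin{proof}
Monotonicity gives (a)$\Rightarrow$(b). Under (b), $A^0MY_t=Y_tM$ for all $t\in(0,\infty)$ and all $M=V_i^*V_j$. Letting $t\to0$, for both $M$ and $M^*$, shows that $M$ commutes with $A^0$. Hence (c) holds.

Assume (c). The $Y_t$ span the same space as the $u_s:=A^{is}B^{-is}$, $s\in\mathbb R$, and this space contains $D:=A^{1/2}B^{-1/2}$. The unital $*$-algebra $\mathcal M\subset\N$ that they generate is invariant under $B^{is}\cdot B^{-is}$, because $B^{is}u_rB^{-is}=u_s^*u_{s+r}$. By Takesaki's theorem \cite{Ta}, there is a conditional expectation $\mathcal E$ onto $\mathcal M$ with $\mathcal E^*(B)=B$. Since $A=DBD^*$ with $D\in\mathcal M$, also $\mathcal E^*(A)=A$. By \eqref{pi}, $\Psi\circ\pi\circ\mathcal E=\mathcal E$. So the channel $(\pi\circ\mathcal E)^*$ maps $\tilde A,\tilde B$ to $A,B$.
\end{proof}

\section{Intertwiners of Sylvester equations}\label{sec:intertwiners}

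A \emph{system} $(A,B,C)$ consists of positive definite operators $A$ on $\X$ and $B$ on $\Y$, and an operator $C:\Y\to\X$, all in finite dimensions. Now $\Delta:X\mapsto AXB^{-1}$ acts on operators from $\Y$ to $\X$. Put $Z_\infty:=CB^{-1}$, and for $0\le t<\infty$ let $Z_t:=(\Delta+t)^{-1}Z_\infty$ be the solution of $AZ+tZB=C$. For a finite set $T\subset[0,\infty]$, let
\[
\I_T:=\{(M,N):\ MZ_\tau=Z_\tau N,\ \ M^*Z_\tau=Z_\tau N^*\ \text{ for all }\tau\in T\}.
\]
This is a unital $*$-algebra under componentwise operations. A pair is \emph{full} if it satisfies these relations for all $\tau\in[0,\infty]$, or equivalently, with $h(\Delta)C$ in place of $Z_\tau$ for every function $h$.

We use two elementary facts. First, for $T\subset[0,\infty)$ and $\varpi_T(x):=\prod_{\tau\in T}(x+\tau)$,
\begin{equation}\label{span}
\operatorname{span}\{1/(x+\tau):\tau\in T\}=\operatorname{span}\{x^r/\varpi_T(x):0\le r<|T|\}.
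\end{equation}
In particular, any sequence $W,\Delta W,\dots,\Delta^{|T|-1}W$ spans the same space as the $Z_\tau$, $\tau\in T$, of the system with $C=\varpi_T(\Delta)WB$. Second, a sum $\sum_{i=1}^lc_ix_i^r$ with $l$ \emph{frequencies} $x_i>0$ vanishes for all real $r$ if it vanishes at $l$ consecutive integers.

Let $(P_\alpha,Q_\alpha)$ be projections in $\I_T$ with sum $(I,I)$ and ranks $(p_\alpha,q_\alpha)$. They cut $A,B,C$ into blocks $A_{\alpha\beta},B_{\alpha\beta},C_{\alpha\beta}$. Write $A_\alpha:=A_{\alpha\alpha}$ and $B_\alpha:=B_{\alpha\alpha}$, and let $\Delta_\alpha$ and $Z^\alpha_t$ belong to the system $(A_\alpha,B_\alpha,C_{\alpha\alpha})$. Define
\[
G_{\alpha\beta}:=A_\alpha^{-1/2}A_{\alpha\beta}A_\beta^{-1/2},\quad
H_{\alpha\beta}:=B_\alpha^{-1/2}B_{\alpha\beta}B_\beta^{-1/2},\quad
S_{\alpha\beta}:=A_\alpha^{-1/2}C_{\alpha\beta}B_\beta^{-1/2},
\]
and $S_\alpha:=S_{\alpha\alpha}$. Put $X^\alpha_t:=\Delta_\alpha(\Delta_\alpha+t)^{-1}S_\alpha$, with $X^\alpha_\infty:=0$, and
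\begin{equation}\label{F}
F_{\alpha\beta}(t):=G_{\alpha\beta}X^\beta_t+(S_\alpha-X^\alpha_t)H_{\alpha\beta}-S_{\alpha\beta},\qquad\alpha\ne\beta,\quad t\in[0,\infty].
\end{equation}

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item $Z_t$ is block diagonal if and only if all $F_{\alpha\beta}(t)$ vanish, and then $Z_t=\bigoplus Z_t^\alpha$. In particular, all $F_{\alpha\beta}$ vanish on $T$.
\item If $F_{\alpha\beta}$ has more than $p_\beta+q_\alpha$ zeros in $[0,\infty]$, then $F_{\alpha\beta}\equiv0$.
\item $F_{\alpha\beta}$ is constant if and only if $G_{\alpha\beta}h(\Delta_\beta)S_\beta=h(\Delta_\alpha)S_\alpha H_{\alpha\beta}$ for all $h$.
\item If the off-diagonal blocks in column $\beta$ of $Z_0$ vanish, then $F_{\alpha\beta}(0)=0$. If those in row $\alpha$ of $Z_\infty$ vanish, then $F_{\alpha\beta}(\infty)=0$.
\item If there are two blocks, $C$ is surjective and $F_{12}(\infty)=0$, then $S_1$ is surjective, so $p_1\le q_1$.
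\end{enumerate}
\end{lemma}
\begin{proof}
We have $A_\alpha^{1/2}F_{\alpha\beta}(t)B_\beta^{1/2}=A_{\alpha\beta}Z^\beta_t+tZ^\alpha_tB_{\alpha\beta}-C_{\alpha\beta}$, with a limit at $t=\infty$. So (i) and (iv) are the block form of the equations defining $Z_t$. Take eigenvectors of $A_\alpha$ and $B_\beta$ with eigenvalues $a$ and $b$. The corresponding entry of $F_{\alpha\beta}$ is a rational function, finite at infinity, with denominator $\det(A_\beta+tb)\det(a+tB_\alpha)$. This gives (ii). The functions $x/(x+t)$, $t>0$, span all functions on a finite subset of $(0,\infty)$, which gives (iii). In (v), the hypothesis means $P_1C=C_{11}B_1^{-1}Q_1B$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $C$ be surjective and $|T|\ge n:=\dim\Y$, and assume that not every element of $\I_T$ is full.
\begin{enumerate}
\item We have $\dim\X=|T|=n$, and the two components of any projection in $\I_T$ have the same rank. Some minimal projection is not full, and the complement of any such projection is minimal.
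\end{enumerate}
Assume further that $\infty\notin T$. Take a decomposition into two minimal projections that are not full, with ranks $p:=p_1\le p':=p_2$. Put $G:=G_{12}$, $H:=H_{12}$ and $W^\alpha_r:=\Delta_\alpha^{r+1}\varpi_T(\Delta_\alpha)^{-1}S_\alpha$.
\begin{enumerate}\setcounter{enumi}{1}
\item The relations
\begin{equation}\label{GH}
GW^2_r=W^1_rH,\qquad G^*W^1_r=W^2_rH^*
\end{equation}
hold for $r=0,\dots,n-2$, but not for all real $r$. Moreover, $GG^*=cI$ and $HH^*=cI$ with the same $c\in(0,1)$, and
\begin{equation}\label{sumrule}
F_{12}(t)H^*+GF_{21}(t)=0\quad\text{for all }t.
\end{equation}
\item Either $p=1$ or $p=p'=2$.
\item If $p=p'$, then $F_{12}\not\equiv0$ for every decomposition of $(I,I)$ into two non-zero projections of $\I_T$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Since $\I_T$ is spanned by its minimal projections, one of them is not full. Consider it together with its complement. The bounds in Lemma \ref{lem:F}\,(ii) for $F_{12}$ and $F_{21}$ add up to $\dim\X+n$.

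Suppose that $\dim\X<n$. Then one of the two functions, say $F_{12}$, vanishes identically, and so $p_1\le q_1$. If $p_1<q_1$, then $p_1+q_2<n$ and $F_{21}\equiv0$. If $p_1=q_1$, then $S_1$ is invertible and $p_2<q_2$. Choose $0\ne v\in\ker S_2$, and apply $G_{12}A_2^rS_2B_2^{-r}=A_1^rS_1B_1^{-r}H_{12}$ to $B_2^rv$. This gives $H_{12}B_2^rv=0$ for all $r$, so $\ker H_{12}$ contains an eigenvector of $B_2$. Hence the entries of $F_{21}$ have at most $n-1$ poles, and again $F_{21}\equiv0$. In both cases the projection is full, a contradiction. Thus $\dim\X=n$.

If a two-block decomposition had $p_1>q_1$, then $p_2+q_1<n$ would give $F_{12}\equiv0$, contradicting Lemma \ref{lem:F}\,(v). So all projections have equal ranks. Finally, complete a minimal projection that is not full to a decomposition into minimal projections. Some $F_{\alpha\beta}$ is non-zero, so $n\le|T|\le p_\alpha+p_\beta$. Hence there are only two blocks, and $|T|=n$.

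(ii) Take differences of the equations $F_{12}(\tau)=0$, and of the equations $F_{21}(\tau)=0$. The differences of the functions $x/(x+\tau)$ span the same space as the $x^{r+1}/\varpi_T(x)$, $0\le r\le n-2$. This proves \eqref{GH}. If \eqref{GH} held for all $r$, both functions would be constant, hence zero.

We record a consequence of minimality:
\begin{quote}
$(*)$ a self-adjoint pair that intertwines $W^\alpha_r$ with itself for all $r$ is a scalar multiple of $(P_\alpha,Q_\alpha)$.
\end{quote}
Indeed, such a pair intertwines $Z^\alpha_\tau$, so its extension by zero lies in $\I_T$.

By \eqref{GH}, $GG^*W_r^1=W^1_rHH^*$ for $n-1\ge2p-1$ consecutive $r$. In eigenbases of $A_1$ and $B_1$, each entry of this relation has at most $2p-1$ frequencies. So it holds for all $r$, and $(*)$ gives $GG^*=cI$, $HH^*=cI$. Here $c\ne0$ because \eqref{GH} fails for some $r$, and $c<1$ because $A>0$. Inserting \eqref{F}, we find
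\begin{equation}\label{const}
F_{12}(t)H^*+GF_{21}(t)=cS_1+GS_2H^*-S_{12}H^*-GS_{21}.
\end{equation}
This is independent of $t$ and vanishes on $T$, which proves \eqref{sumrule}.

(iii) Suppose that $2\le p<p'$. The pair $(G^*G/c,H^*H/c)$ consists of projections of rank $p$, and it intertwines $W^2_r$ with itself for $n-1>p'$ consecutive $r$. By \eqref{span} and Lemma \ref{lem:F}\,(ii), applied on the second block, it does so for all $r$. This contradicts $(*)$.

Suppose that $p=p'\ge3$. Identify the blocks by the unitaries $G/\sqrt c$ and $H/\sqrt c$, so that $W^1_r=W^2_r$ for $0\le r\le2p-2$. Then $A_2^{-1}A_1W^1_r=W^1_rB_2^{-1}B_1$ for $0\le r\le 2p-3$. Equivalently, the self-adjoint pair
\[
\big(A_1^{1/2}A_2^{-1}A_1^{1/2},\ B_1^{1/2}B_2^{-1}B_1^{1/2}\big)
\]
intertwines $W^1_{r+1/2}$ with itself for these $2p-2$ values of $r$. We claim that it does so for all $r$. Then it is scalar by $(*)$, so $\Delta_1=\Delta_2$ and $W_r^1=W_r^2$ for all $r$, contradicting (ii).

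By \eqref{span} and the spectral theorem, the claim reduces to the following statement: if a system has $\dim\X=\dim\Y=p\ge3$ and $|T|=2p-2$, then every projection in $\I_T$ is full. We use the notation of \eqref{F} for this smaller system. Suppose that $F_{12}\not\equiv0$. Then $p_1,q_2\ge1$ and $p_2+q_1\ge2p-2$, so $p_1=q_2=1$. Hence $F_{21}\equiv0$, since $2p-2>2$. Thus $G_{12}^*X^1_t=X^2_tH_{12}^*$, and
\[
(G_{12}G_{12}^*)\,X^1_tH_{12}=G_{12}X^2_t\,(H_{12}^*H_{12}).
\]
So the scalar functions $X^1_tH_{12}$ and $G_{12}X^2_t$ are linearly dependent. Each has at most $p-1$ poles, hence so has $F_{12}$. As $F_{12}$ has $2p-2$ zeros, it vanishes identically, a contradiction.

(iv) By (i), $\I_T$ is isomorphic to $\bC^2$ or to $M_2(\bC)$, so both projections are minimal of rank $p$. Suppose they were full. Then the blocks of any $(M,N)\in\I_T$ would give functions $M_{\alpha\beta}Z_t^\beta-Z_t^\alpha N_{\alpha\beta}$ whose entries have at most $2p=n$ poles and vanish on $T\cup\{\infty\}$. So every element of $\I_T$ would be full. Therefore the two projections are not full, and (ii) applies to them. As $G$ and $H$ are invertible, \eqref{sumrule} shows that neither $F_{12}$ nor $F_{21}$ vanishes identically.
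\end{proof}

It remains to analyze the two cases in (iii). We only need $\X=\Y$, with $C=A^{1/2}B^{1/2}$ or $C=A$. Replacing $A$ by $\lambda A$ and $T$ by $\lambda T$ does not change $\I_T$ for these systems, and we refer to this as \emph{rescaling}.

\begin{lemma}\label{lem:unitary}
In the setting of Proposition \ref{prop:rigid}\,(ii), let $C=A^{1/2}B^{1/2}$. Then the matrix
\begin{equation}\label{U}
\begin{pmatrix}S_1&-F_{12}(0)/\sqrt{1-c}\\-F_{21}(\infty)/\sqrt{1-c}&S_2\end{pmatrix}
\end{equation}
is unitary.
\end{lemma}
\begin{proof}
The isometries $x_\alpha:=A^{1/2}P_\alpha A_\alpha^{-1/2}$ and $y_\alpha:=B^{1/2}Q_\alpha B_\alpha^{-1/2}$ satisfy $x_1^*x_2=G$, $y_1^*y_2=H$ and $x_\alpha^*y_\beta=S_{\alpha\beta}$. Put $\xi:=x_1-x_2G^*$ and $\eta:=y_1-y_2H^*$. Then $[\xi/\sqrt{1-c},\,x_2]$ and $[\eta/\sqrt{1-c},\,y_2]$ are unitary. We have $\xi^*y_2=-F_{12}(0)$ and $x_2^*\eta=-F_{21}(\infty)$. Since \eqref{const} vanishes, $\xi^*\eta=(1-c)S_1$. So \eqref{U} is the adjoint of the first unitary times the second.
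\end{proof}

\begin{lemma}\label{lem:one}
In the setting of Lemma \ref{lem:unitary}, let $T\subset(0,\infty)$ and $p=1$. Then $n=2$ and $|S_1|<1$.
\end{lemma}
\begin{proof}
Rescale so that the numbers $A_1$ and $B_1$ are equal. The number $S:=S_1$ is non-zero by minimality. Let $a_k$ and $b_j$ be the eigenvalues of $A_2$ and $B_2$. Choose eigenbases so that each eigenspace carries at most one non-zero entry $G_k$ of $G$, respectively $H_j$ of $H$. Write $S_2=(s_{kj})$. The entries of $F_{12}$ and $F_{21}$ are
\begin{align*}
F_j(t)&=\sum_kG_ks_{kj}\frac{a_k}{a_k+tb_j}+SH_j\frac t{1+t}+\text{const},\\
F'_k(t)&=\sum_js_{kj}\bar H_j\frac{tb_j}{a_k+tb_j}+S\bar G_k\frac1{1+t}+\text{const}.
\end{align*}
A non-zero entry has the $n$ zeros $T$, so its $n$ possible poles are distinct and all present. If $F_j\not\equiv0$, then $H_j\neq0$, and $s_{kj}\ne0$ and $a_k\ne b_j$ for all $k$. Hence every $F'_k$ has a pole at $-a_k/b_j$. The same holds with the roles exchanged. So all entries are non-zero, the $a_k$ and $b_j$ are all distinct, and
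\[
F_j(t)=\frac{F_j(0)\prod_\tau(1-t/\tau)}{(1+t)\prod_k(1+tb_j/a_k)},\qquad
F'_k(t)=\frac{F'_k(\infty)\prod_\tau(1-\tau/t)}{(1+1/t)\prod_j(1+a_k/(tb_j))}.
\]
In particular $F_{12}(0)\ne0$, so $|S|<1$ by \eqref{U}.

Put $\Pi(x):=\prod_\tau(1+\tau x)$ and $\Pi_*(x):=\prod_\tau(1+x/\tau)$, and
\[
\chi_j:=\prod_k\Big(1-\frac{b_j}{a_k}\Big),\qquad
\kappa_j:=\prod_{j'\ne j}\Big(1-\frac{b_j}{b_{j'}}\Big),\qquad
\lambda_k:=\prod_{k'\ne k}\Big(1-\frac{a_k}{a_{k'}}\Big).
\]
Comparing residues gives
\begin{equation}\label{res}
F_j(0)=-\frac{SH_j\chi_j}{\Pi_*(1)},\quad
G_ks_{kj}=\frac{F_j(0)\,\Pi_*(a_k/b_j)}{(1-a_k/b_j)\lambda_k},\quad
s_{kj}\bar H_j=\frac{F'_k(\infty)\,\Pi(b_j/a_k)}{(1-b_j/a_k)\kappa_j}.
\end{equation}
Computing $G_ks_{kj}\bar H_j$ in two ways shows that $\chi_j\kappa_j$ is a positive multiple of $G_kF'_k(\infty)\lambda_k/S$, which does not depend on $j$. So the numbers $\omega_j:=\chi_j/\kappa_j$ all have the same sign.

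Orthogonality of the rows of \eqref{U} says that $\sum_jF_j(0)\bar s_{kj}+S\overline{F'_k(\infty)}=0$. By \eqref{res}, this becomes
\[
\sum_j\omega_j\frac{\Pi(b_j/a_k)}{1-b_j/a_k}=\Pi_*(1).
\]
On the other hand, the partial fraction expansion
\[
\frac{\prod_k(1-z/a_k)}{\prod_j(1-z/b_j)}=1-\sum_j\frac{\omega_j}{1-b_j/z}
\]
gives $\sum_j\omega_j/(1-b_j/a_k)=1$. Hence every $a=a_k$ solves
\[
\sum_j\omega_j\,\frac{\Pi(b_j/a)-\Pi(1)}{b_j/a-1}=\Pi(1)-\Pi_*(1).
\]
As $\Pi$ is strictly convex on $(0,\infty)$, the left side is strictly monotone in $a$. So there is only one $a_k$, and $n=2$.
\end{proof}

For a $2\times2$ matrix $X$, let $\theta(X)$ be the adjoint of its adjugate. The map $\theta$ is real-linear and multiplicative, it commutes with the adjoint and with unitary conjugations, and it exchanges complementary rank-one projections. Thus, for positive definite $2\times2$ matrices $A,B$ with $\det A=\det B$ and for real $h$,
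\begin{equation}\label{theta}
\theta\big(h(\Delta)I\big)=h(\Delta^{-1})I .
\end{equation}

\begin{lemma}\label{lem:two}
Let $p=p'=2$ in Proposition \ref{prop:rigid}. Identify the blocks by $G/\sqrt c$ and $H/\sqrt c$, and put $W:=W^1_1=W^2_1$. Then $W$ is a non-zero multiple of a unitary, and $\det A_\alpha/\det B_\alpha$ does not depend on $\alpha$. Suppose that this ratio is $1$, and that $\phi$ is a positive function for which both $\phi(\Delta_\alpha)W$ are multiples of unitaries. Then $\phi(x)-\phi(1/x)$ has at least four positive zeros.
\end{lemma}
\begin{proof}
The operators $D_r:=\Delta_2^rW-\Delta_1^rW$ vanish for $r=-1,0,1$, but not for all $r$. With $K:=A_2^{-1}A_1$ and $K':=B_2^{-1}B_1$, the equations $D_{\pm1}=0$ read $KW=WK'$ and $K^*W=WK'^*$. So $WW^*$ commutes with $K$, and $W^*W$ with $K'$. If $WW^*$ were not scalar, $K$ and $K'$ would be normal with positive spectrum, hence self-adjoint. Then $A_1$ would commute with $A_2$ and $B_1$ with $B_2$, and $K^rW=WK'^r$ would give $D_r\equiv0$. So $W$ is a non-zero multiple of a unitary, and we identify its domain and range so that $W$ is a positive scalar. Taking determinants in $KW=WK'$ gives the second claim.

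In a basis in which $A_\alpha$ and $B_\alpha$ are real, $X:=\phi(\Delta_\alpha)W$ is a multiple of a real orthogonal matrix, so $\theta(X)=\pm X$. By \eqref{theta} and the positivity of $\phi$, the sign is $+$. Thus $\phi(x)-\phi(1/x)$ vanishes at every frequency present in $\Delta_\alpha^rW$, for $\alpha=1,2$. If it had at most three zeros, then $D_r$ would have at most three frequencies, and would vanish identically.
\end{proof}

\begin{prop}\label{prop:exc}
Let $A,B$ be positive definite on $\bC^n$, and let $T\subset(0,\infty)$. Assume one of the following:
\begin{itemize}
\item[(a)] $C=A^{1/2}B^{1/2}$, $|T|=n$, and $\I_T$ has an element that is not full;
\item[(b)] $C=A$, $|T|=n-1$, and $\I_{T\cup\{0\}}$ has an element that is not full.
\end{itemize}
Then $n\in\{2,4\}$, $p=p'=n/2$, and $T$ is symmetric.
\end{prop}
\begin{proof}
Put $\phi(x):=x^{-|T|/2}\varpi_T(x)$. If $p=p'=2$, we first rescale so that $\det A_\alpha=\det B_\alpha$, and use the identifications and the notation of Lemma \ref{lem:two} and its proof.

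(a) The case $p=1$ is Lemma \ref{lem:one}, so let $p=p'=2$. Write $\varpi_T(x)=x^4+e_1x^3+e_2x^2+e_3x+e_4$. We have $S_\alpha=\phi(\Delta_\alpha)W$ and $D_{-1}=D_0=D_1=0$. Therefore $S_2-S_1=D_2+e_4D_{-2}$, and $X^2_\tau-X^1_\tau=D_2$ for $\tau\in T$. By \eqref{F} and \eqref{sumrule},
\[
F_{12}(t)=-F_{21}(t)=\sqrt c\,(X_t^2-X_t^1-D_2).
\]
In particular, $F_{12}(0)=\sqrt c\,e_4D_{-2}$ and $F_{12}(\infty)=-\sqrt c\,D_2$. Lemma \ref{lem:unitary} holds for both orders of the blocks, and gives
\[
I-S_\alpha S_\alpha^*=\frac c{1-c}\,D_2D_2^*=\frac c{1-c}\,e_4^2\,D_{-2}D_{-2}^*,\qquad\alpha=1,2.
\]
Here $D_2\ne0$, since the entries of $D_r$ in eigenbases of $A_1$ and $B_2$ have at most four frequencies. By \eqref{theta}, $D_{-2}D_{-2}^*=\theta(D_2D_2^*)$. Comparing traces gives $e_4=1$. Then $D_2D_2^*$ equals its own adjugate, so it is scalar, and both $S_\alpha$ are multiples of unitaries. By Lemma \ref{lem:two}, the function $\phi(x)-\phi(1/x)=(e_1-e_3)(x-1/x)$ has four positive zeros. So $e_1=e_3$, and $T$ is invariant under $t\mapsto1/t$.

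(b) As $Z_0=I$, we have $P_\alpha=Q_\alpha$ and $S_\alpha=A_\alpha^{1/2}B_\alpha^{-1/2}$. If $p=p'=2$, then $\phi(\Delta_\alpha)W$ is the identity of the block $\alpha$, which is a unitary under our identifications. By Lemma \ref{lem:two}, the polynomial $x^{3/2}(\phi(x)-\phi(1/x))$ of degree at most three vanishes identically. So $T$ is symmetric.

It remains to exclude $p=1<p'$. By \eqref{span}, the relations \eqref{GH} say that $(G,H)$ intertwines the operators $Z_\tau$, $\tau\in T$, of the two systems $(A_\alpha,B_\alpha,A_\alpha^{1/2}B_\alpha^{1/2})$. Thus $(G^*G/c,H^*H/c)$ is a rank-one projection in the algebra $\I_T$ of the second system. It is not full, by $(*)$, and $|T|=p'\ge2$. By Lemma \ref{lem:one}, the block of $Z_\tau$ that it cuts out is $S\sqrt\rho/(\rho+\tau)$, with some $\rho>0$ and $|S|<1$. But the modulus of this block equals $\sqrt{\rho_1}/(\rho_1+\tau)$, where $\rho_1:=A_1/B_1$. Equality at two values of $\tau$ forces $\rho=\rho_1$ and $|S|=1$, a contradiction.
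\end{proof}

\section{Bounds on the dimensions}\label{sec:bounds}

We return to the setting of Section \ref{sec:equality}. In this section the triple is \emph{not} reversible, and $T\subset E\cap(0,\infty)$ is a finite set with $m$ elements.

\begin{prop}\label{prop:in}
Either $d_1\ge m+2$, or $d_1=m+1\in\{2,4\}$ and $T$ is symmetric. In the second case, $\infty\in E$ implies $d_2\ge2d_1$.
\end{prop}
\begin{proof}
Assume that $n:=d_1\le m+1$. Consider the system $(A,B,A)$ with $\X=\ran A$ and $\Y=\hil_1$, for which $Z_t=Y_t$. By Lemma \ref{lem:single}, $(A^0MA^0,M)\in\I_T$ for every self-adjoint $M$ in the span of the $V_i^*V_j$. One of these pairs is not full, since otherwise Lemma \ref{lem:rev}\,(c) would follow as in the proof of that lemma. Fix such an $M$.

\emph{Step 1: $M$ commutes with $A^0$.} Suppose not; then $M$ is not scalar and $\dim\X\le n-1$. Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be the spectral projections of the pair at the largest and the smallest eigenvalue of $M$, and let $(P_3,Q_3)$ be the remainder. Since these eigenvalues are extreme, $P_1\le Q_1$ and $P_2\le Q_2$.

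We also have $p_3\le q_3$. Otherwise, in the decomposition into the third block and the rest, the bound of Lemma \ref{lem:F}\,(ii) for the row of the third block would be $\dim\X-p_3+q_3\le n-2<m$, and Lemma \ref{lem:F}\,(v) would give a contradiction. Moreover $q_3\ge1$, as otherwise $A^0=P_1+P_2$ would commute with $M$.

Hence $p_\beta+q_\alpha\le n-1-(q_\beta-p_\beta)$ whenever $\alpha\ne\beta$. If $p_\beta<q_\beta$, this is less than $m$, so $F_{\alpha\beta}\equiv0$. If $p_\beta=q_\beta$, then $P_\gamma Q_\beta=0$ for all $\gamma\ne\beta$. Indeed, this is clear for $\beta=3$, and for $\beta=1,2$ we have $P_\beta=Q_\beta$. As $Z_0=A^0$, Lemma \ref{lem:F}\,(iv) supplies an additional zero at $t=0$, and again $F_{\alpha\beta}\equiv0$.

So all $Z_t$ are block diagonal. Our pair is scalar on the first two blocks. On the third, $C_{33}=A_3Z_0^3$ is surjective and $q_3<m$, so the pair is full there by Proposition \ref{prop:rigid}\,(i). Thus it is full, a contradiction.

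\emph{Step 2.} By Step 1 the pair lies in $\I_{T\cup\{0\}}$. Proposition \ref{prop:rigid}\,(i) shows that $A$ is invertible and $n=m+1$. Now Proposition \ref{prop:exc}\,(b) gives the first assertion.

\emph{Step 3.} Let $\infty\in E$. Suppose that a non-trivial subspace $\ran Q_2$ is invariant under $Y_\infty$ and all $Y_\tau,Y_\tau^*$, $\tau\in T$. Then $(Q_2,Q_2)\in\I_{T\cup\{0\}}$. By Lemma \ref{lem:F}\,(iv), $F_{12}$ has the $n+1$ zeros $T\cup\{0,\infty\}$, so it vanishes. This contradicts Proposition \ref{prop:rigid}\,(iv). By Burnside's theorem, these operators therefore generate $\B(\hil_1)$ as an algebra.

By Lemma \ref{lem:single}\,(ii), $\ker\bV\subset\hil_1\otimes\bC^k$ is invariant under each of them. So it has the form $\hil_1\otimes\mathcal K$, and $\mathcal K=0$ by the independence of the $V_i$. Thus $d_2\ge kd_1$. Finally $k\ge2$, since $k=1$ gives $\N=\B(\hil_1)$.
\end{proof}

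\begin{prop}\label{prop:out}
Either $d_2\ge m+1$, or $d_2=m\in\{2,4\}$, $T$ is symmetric and $d_1\ge2m$. If $\infty\in E$, then $d_2\ge m+2$.
\end{prop}
\begin{proof}
Consider the system $(\tilde A,\tilde B,\tilde A^{1/2}\tilde B^{1/2})$ with $\X=\ran\tilde A$ and $\Y=\hil_2$. Its solutions satisfy
\begin{equation}\label{ZY}
\tilde Z_t=\tilde A^{-1/2}\tilde Y_t\tilde B^{1/2},\qquad t\tilde Z_t=\tilde A^{1/2}(I-\tilde Y_t)\tilde B^{-1/2}.
\end{equation}
Put $M_i:=\tilde A^{-1/2}V_iA^{1/2}$ and $N_i:=\tilde B^{-1/2}V_iB^{1/2}$. By \eqref{ZY} and Lemma \ref{lem:single}\,(i), the relation $M_iM_j^*\tilde Z_t=\tilde Z_tN_iN_j^*$ is equivalent to
\begin{equation}\label{flat}
V_iAV_j^*(I-\tilde Y_t)=t\,\tilde Y_tV_iBV_j^*.
\end{equation}
For $t=\infty$ it is equivalent to $V_iAV_j^*=\tilde Y_\infty V_iBV_j^*$. By Lemma \ref{lem:single}\,(ii) and \eqref{sylv}, these equations hold for $t\in E$. So $(M_iM_j^*,N_iN_j^*)\in\I_T$, and these pairs lie in $\I_{T\cup\{\infty\}}$ if $\infty\in E$.

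They cannot all be full. Otherwise we multiply \eqref{flat} by $\epsilon_iV_i^*$ from the left and by $\epsilon_jV_j$ from the right, and sum over $i,j$. This shows that $\Psi(\tilde Y_t)$ solves \eqref{sylv} for all $t$, and the triple is reversible by Lemmas \ref{lem:single}\,(iii) and \ref{lem:rev}.

Suppose that $\infty\in E$ and $d_2\le m+1$. By Proposition \ref{prop:rigid}\,(i), $\tilde A$ is invertible. Then $\tilde Z_0=(\tilde Z_\infty^*)^{-1}$, so the pairs lie in $\I_{T\cup\{0,\infty\}}$. This set has more than $d_2$ points, contradicting the same proposition. The last assertion follows.

Suppose now that $d_2\le m$. By Propositions \ref{prop:rigid}\,(i) and \ref{prop:exc}\,(a), $\tilde A$ is invertible, $d_2=m\in\{2,4\}$ and $T$ is symmetric. Proposition \ref{prop:in} gives $d_1\ge m+2$, which settles $m=2$. For $m=4$ it suffices to show that $4$ divides $d_1$.

Let $Z_\tau$ belong to the system $(A,B,A^{1/2}B^{1/2})$ on $\ran A$ and $\hil_1$. By Lemma \ref{lem:single} and \eqref{ZY}, $\tilde Z_\tau N_i=M_iZ_\tau$ and $\tilde Z_\tau^*M_i=N_iZ_\tau^*$ for $\tau\in T$. The $M_i$ are jointly injective on $\ran A$, and so are the $N_i$ on $\hil_1$. Thus the family $(Z_\tau,Z_\tau^*)_{\tau\in T}$ embeds into $k$ copies of $(\tilde Z_\tau,\tilde Z_\tau^*)_{\tau\in T}$. By complete reducibility, it is a direct sum of irreducible components of the latter. These components have equal ranks, so $A$ is invertible.

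Let $Q$ be a projection commuting with all $\tilde Y_\tau$, $\tau\in T$. Proposition \ref{prop:rigid}\,(i), applied to $(\tilde A,\tilde B,\tilde A)$ and $T\cup\{0\}$, shows that $Q$ commutes with all $h(\tilde\Delta)I$. So $(Q,Q)$ is a full projection in $\I_T$, and it is trivial by Proposition \ref{prop:rigid}\,(iv). Hence the $\tilde Y_\tau,\tilde Y_\tau^*$ act irreducibly on $\bC^4$. The jointly injective $V_i$ intertwine $Y_\tau,Y_\tau^*$ with them, so $\hil_1$ is a direct sum of copies of $\bC^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Let an irreversible triple preserve $S_f$. The two propositions apply to every finite subset of $\supp\mu_f$, so this set is finite, and we take it as $T$. The second alternative of Proposition \ref{prop:in} needs $m\in\{1,3\}$, and that of Proposition \ref{prop:out} needs $m\in\{2,4\}$. Combining the alternatives, with $\infty\in E$ when $b_f>0$, gives exactly the entries of the table.
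\end{proof}

\section{Irreversible maps that preserve an $f$-divergence}\label{sec:examples}

We now realize every entry of the table, which completes the proof of Theorem \ref{thm:main}. An example extends to larger dimensions by embedding the spaces and extending the channel arbitrarily. We use two observations. First, if $A$ is invertible, then by Lemma \ref{lem:single},
\begin{equation}\label{crit}
t\in E\iff Y_t\text{ commutes with all }V_i^*V_j\qquad(0<t<\infty).
\end{equation}
Second, $\infty\in E$ if $\Phi(X)=LX^{\oplus l}L^*$ for $X=A,B,AB^{-1}A$, with an invertible $L$ and some $l$. Indeed, then $\tilde A\tilde B^{-1}\tilde A=\Phi(AB^{-1}A)$. This is the mechanism behind the reverse tests of \cite{Ma}; see also \cite{HM}. Below, $u,u'\in\bC^2$ are unit vectors that are neither parallel nor orthogonal.

\begin{ex}[\emph{The first row}]\label{ex:pure}
Let $|T|=m$. Take $B_0>0$ on $\bC^{m+1}$ with simple spectrum and $\Tr B_0<1$, and a cyclic unit vector $x$ for it. Put $\eta_t:=(I+tB_0)^{-1}x$, and choose a unit vector $w$ orthogonal to all $\eta_\tau$, $\tau\in T$. The rational function $\<w,\eta_t\>$ is non-zero with numerator of degree at most $m$, so its positive zeros are exactly $T$. On $\bC^{m+1}\oplus\bC$, let
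\[
A:=xx^*\oplus0,\qquad B:=B_0\oplus\beta,\qquad\beta:=1-\Tr B_0 .
\]
Let $\Phi$ be the channel that erases the off-diagonal blocks and maps $X\oplus z$ to $X+z\,vv^*$. Here either $v=w\in\bC^{m+1}$, or $v=(w\oplus1)/\sqrt2\in\bC^{m+2}$.

We have $tS_{\vfi_t}(A\|B)=\<x,\eta_t\>-1$, and the same formula with $(I+t\tilde B)^{-1}x$ holds for the output. By the formula for the inverse of a rank-one perturbation, the difference is a positive multiple of $|\<w,\eta_t\>|^2$. So $E\cap(0,\infty)=T$, and the triple is irreversible. The first choice of $v$ has dimensions $(m+2,m+1)$. The second has dimensions $(m+2,m+2)$, and there $\infty\in E$ by the second observation.
\end{ex}

For the remaining rows, let $p\in\{1,2\}$ and $m\in\{2p-1,2p\}$. We assume for now that $T$ is invariant under $t\mapsto1/t$. Put
\[
\check h(x):=h(1/x),\qquad z_t(x):=\frac{\sqrt{tx}}{x+t},\qquad y_t(x):=\frac x{x+t},
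\]
so that $\check z_t=z_{1/t}$ and $\check y_t=1-y_{1/t}$.

\begin{lemma}\label{lem:seed}
There are real positive definite $p\times p$ matrices $A_\pm,B_\pm$, a real symmetric $\Omega$ with $\Omega^2=I$, and a non-zero functional $\ell(h)=\sum_{i=1}^{2p}c_ih(x_i)$, such that
\[
h(\Delta_+)I-h(\Delta_-)I=\ell(h)\,\Omega\qquad\text{for all real }h.
\]
If $m$ is odd, $\ell(z_\tau)=0$ for all $\tau\in T$. If $m$ is even, $\ell(y_\tau)$ has the same non-zero value for all $\tau\in T$. The ratio $\Tr A_+/\Tr B_+=\Tr B_-/\Tr A_-$ can be made arbitrarily large.
\end{lemma}
\begin{proof}
For $p=1$ take $(A_+,B_+)=(\rho,1)$ and $(A_-,B_-)=(1,\rho)$ with $\rho>1$, and $\Omega=1$. Then $\ell(h)=h(\rho)-h(1/\rho)$.

For $p=2$ take non-commuting real $A_+,B_+$ of determinant $1$, with $\Tr A_+>\Tr B_+$. The four ratios of their eigenvalues are distinct, and the four products of their spectral projections form a basis of $M_2(\mathbb R)$. Let $\Omega$ be a real reflection, and $\Omega'$ one that anticommutes with it. The anti-automorphism
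\[
X^\sharp:=\Omega'X^{\mathrm T}\Omega'=X-(\Tr\Omega X)\,\Omega
\]
preserves positivity. Put $A_-:=(B_+^{-1})^\sharp$ and $B_-:=(A_+^{-1})^\sharp$. Then $A_-^rB_-^{-r}=(A_+^rB_+^{-r})^\sharp$, so the identity holds with $\ell(h):=\Tr\big(\Omega\,h(\Delta_+)I\big)$, which is non-zero.

In both cases $\ell(\check h)=-\ell(h)$; for $p=2$ this follows from \eqref{theta} and $\theta(\Omega)=-\Omega$. Therefore $\ell(z_{1/t})=-\ell(z_t)$ and $\ell(y_{1/t})=\ell(y_t)$. This gives the required equalities for $m=1,2$. For $p=2$, the multiples of reflections form a plane, so we can choose $\Omega$ to make $\ell$ vanish on any one prescribed function. For $T=\{s,1,1/s\}$ we prescribe $z_s$, and for $T=\{s,s',1/s,1/s'\}$ we prescribe $y_s-y_{s'}$. Finally, $t\mapsto\ell(y_t)$ is a non-zero rational function with at most $2p-1$ zeros, so for $m=2p$ its common value on $T$ is non-zero.
\end{proof}

\begin{ex}[\emph{$m=1,3$}]
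On $\bC^p\oplus\bC^p$ put $\tilde A:=A_+\oplus A_-$ and $\tilde B:=B_+\oplus B_-$, and let
\[
A:=\tilde A^{1/2}\Gamma\tilde A^{1/2},\qquad B:=\tilde B^{1/2}\Gamma\tilde B^{1/2},\qquad
\Gamma:=\begin{pmatrix}I&I/2\\I/2&I\end{pmatrix}.
\]
Let $\Phi$ be the pinching onto the diagonal blocks. Then $t\in E$ if and only if $\tilde Y_t$ solves \eqref{sylv}. By \eqref{ZY}, this means that $\Gamma$ commutes with $\tilde Z_t$, i.e., that $\ell(z_t)=0$. This holds on $T$ but not for all $t$, so we obtain the entries $(2,2)$ and $(4,4)$.

With $\Sigma:=I\oplus(-I)$, the pinching has Kraus operators $I/\sqrt2$ and $\Sigma/\sqrt2$. Replace them by $(I\otimes u)/\sqrt2$ and $(\Sigma\otimes u')/\sqrt2$. By \eqref{crit}, $E\cap(0,\infty)$ is unchanged. Now $\bV$ is invertible, so $\infty\in E$. This gives the entries $(2,4)$ and $(4,8)$.
\end{ex}

\begin{ex}[\emph{$m=2,4$}]
Write $Y^\pm_\tau:=y_\tau(\Delta_\pm)I=Y^0_\tau\pm\delta\Omega$, where $\delta\ne0$ does not depend on $\tau\in T$. Let $K:=\delta\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$, with real unit eigenvectors $e_\pm$ for the eigenvalues $\pm\delta$. With $\nu:=(1+\delta^2)^{-1/2}$, the matrix
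\[
U:=\nu\big(I+(K-K^{\mathrm T})\otimes\Omega\big)
\]
is orthogonal on $\bC^2\otimes\bC^p$. Define isometries $\xi_\pm:=e_\pm\otimes I$ and $\zeta_\pm:=U\xi_\pm$, and put
\[
\hat A_\pm:=\xi_\pm A_\pm\xi_\pm^*,\qquad\hat B_\pm:=\zeta_\pm B_\pm\zeta_\pm^*,\qquad
\hat Y_\tau:=\nu\,(I\otimes Y^0_\tau+K\otimes\Omega)\,U^*.
\]
Then $I-\hat Y_\tau=\nu(I-I\otimes Y_\tau^0-K^{\mathrm T}\otimes\Omega)U^*$. Hence $\hat Y_\tau\zeta_\pm=\nu\,\xi_\pm Y^\pm_\tau$ and $\xi_\pm^*(I-\hat Y_\tau)=\nu(I-Y^\pm_\tau)\zeta_\pm^*$, and so
\[
\hat A_\pm(I-\hat Y_\tau)=\tau\hat Y_\tau\hat B_\pm,\qquad\tau\in T.
\]
Take the invertible operators
\[
A:=(\hat A_++2\hat A_-)\oplus(2\hat A_++\hat A_-),\qquad B:=(\hat B_++2\hat B_-)\oplus(2\hat B_++\hat B_-),
\]
and let $\Phi$ add the two diagonal blocks. By \eqref{crit}, $t\in E$ if and only if the two summands have the same $Y_t$. Thus $T\subset E$.

If the summands had the same $Y_t$ for all $t$, they would have a common $Y_\infty$, and then $\hat A_+=Y_\infty\hat B_+$. This would force $\ran\xi_+\subset\ran\zeta_+$, which is false because $\xi_+^*\zeta_+=\nu I$ and $\nu<1$. So the triple is irreversible, and we obtain the entries $(4,2)$ and $(8,4)$.
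\end{ex}

It remains to normalize the last two examples. Multiplying $(A_+,B_+)$ by a positive constant does not affect the arguments. By the last claim of Lemma \ref{lem:seed}, we can therefore give $\Tr A/\Tr B$ any prescribed value $1/\lambda$. Replacing $A$ by $\lambda A$ then makes the traces equal and replaces $T$ by $\lambda T$. Every symmetric set arises in this way, and dividing by the common trace gives density operators. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{rem}
Example \ref{ex:pure} also shows what is optimal in terms of the number $N:=|\spec\Delta\cup\spec\tilde\Delta|$ used in \cite[Theorem 5.1]{HMPB}. The function $(S_{\vfi_t}(A\|B)-S_{\vfi_t}(\tilde A\|\tilde B))/t$ has the form $\sum_xc_x/(x+t)$, with at most $N$ terms and $\sum c_x=\sum xc_x=0$. Its numerator has degree at most $N-3$, and its positive zeros have even order. So an irreversible triple has $2m+3\le N$, and the condition $|\supp\mu_f|\ge N$ can be replaced by $|\supp\mu_f|\ge N/2-1$. Example \ref{ex:pure} with $v=w$ and $\beta\in\spec B_0$ attains $N=2m+3$.
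\end{rem}

The state $A$ in Example \ref{ex:pure} is pure. Invertible examples exist as well, in larger dimensions that are still linear in $m$.

\begin{prop}\label{prop:inv}
For every $T\subset(0,\infty)$ with $m\ge1$ points, there are invertible density operators and a channel, with $d_1=d_2=6m$, that form an irreversible triple with $T\cup\{\infty\}\subset E$.
\end{prop}
\begin{proof}
Take $0<B_0<I$ on $\bC^m$ with simple spectrum and a cyclic vector $w_0$. On $\bC^m\otimes\bC^3$ let $B_1:=B_0\otimes\diag(1,\lambda,\lambda^2)$ and $w:=w_0\otimes(1,\lambda^{1/2},\lambda)$. For $i=0,1,2$, let $R_i(\lambda)$ be the matrix with columns $\lambda^{i/2}(\lambda^i+\tau B_1)^{-1}w$, $\tau\in T$. As $\lambda\searrow0$, these columns converge to the vectors $(I+\tau B_0)^{-1}w_0\otimes e_i$, which form a basis of $\bC^m\otimes e_i$.

Let $\Pi_i$ project onto $\bC^m\otimes e_i$, with indices modulo $3$. Consider the equations $\Pi_{i+1}e^{-K}R_i(\lambda)=0$ for a skew-Hermitian $K$. At $\lambda=0$ they are solved by $K=0$. The derivative in $K$ is surjective there, since the three blocks $\Pi_{i+1}K\Pi_i$ can be prescribed freely. By the implicit function theorem, there is a solution for small $\lambda>0$.

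Put $A_1:=\sum_i\lambda^ie^K\Pi_{i+1}e^{-K}$. The pair $(A_1,B_1)$ satisfies $Y_\tau w=0$ for $\tau\in T$, while $Y_0w=w$. By \eqref{sylv}, for $s>0$ the pair $(A_1,B_1+sww^*)$ has the same $Y_t$ for $t\in T$, but not for all $t$. Let $A:=A_1\oplus A_1$ and $B:=B_1\oplus(B_1+sww^*)$, with $s$ chosen so that $\Tr A=\Tr B$, and normalize. Let $\Phi$ have the Kraus operators $[I\otimes u,\,0]$ and $[0,\,I\otimes u']$. The two observations at the start of this section give the claim.
\end{proof}

\section{Error correction}\label{sec:codes}

The classification carries over to codes. In particular, the number $d_1^2+d_2^2$ in \cite[Theorem 7.1]{HMPB} can be replaced by $s(d_1,d_2)$, and by nothing smaller.

\begin{cor}
Let $f$ detect reversibility in dimensions $(d_1,d_2)$, and let $\Phi$ be a trace-preserving substochastic map. Let $\mathcal C$ be a set of states, and $\sigma$ a state with $\rho^0\le\sigma^0$ for all $\rho\in\mathcal C$. Then the following are equivalent:
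\begin{enumerate}
\item $S_f(\Phi(\rho)\|\Phi(\sigma))=S_f(\rho\|\sigma)$ for all $\rho\in\mathcal C$.
\item A single channel $\Lambda$ satisfies $\Lambda(\Phi(\rho))=\rho$ for all $\rho\in\mathcal C\cup\{\sigma\}$.
\end{enumerate}
If $f$ does not detect reversibility in these dimensions, the equivalence fails for some one-point set $\mathcal C$.
\end{cor}
\begin{proof}
Monotonicity gives (ii)$\Rightarrow$(i). The algebra $\N$ and the map $\pi$ depend only on $\Phi$ and $\sigma$. Under (i), the operators $Y_t$ of all the pairs $(\rho,\sigma)$ lie in $\N$. Repeat the proof of Lemma \ref{lem:rev} with the algebra that they generate together. For the last claim, take an irreversible triple preserving $S_f$. For continuous $f$, Theorem \ref{thm:main} provides one made of states and a channel. For discontinuous $f$, the claim is understood for the positive operators of an admissible triple.
\end{proof}

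\section{Closing remarks}

Theorem \ref{thm:main} shows that a continuous operator convex $f$ detects reversibility in all finite dimensions exactly when $\supp\mu_f$ is infinite. In fixed dimensions, the answer depends only on the size of the support, on whether $b_f$ vanishes, and, for three or four points, on one multiplicative relation among them.

Two refinements are not settled here. If $f$ has a jump at $0$, it detects reversibility whenever its continuous part does. Example \ref{ex:pure}, with $w$ also orthogonal to $x$, gives counterexamples for such $f$ with one more dimension on each side, but we have not classified the dimensions in between. If only invertible states are admitted, Corollary \ref{cor:number} and Proposition \ref{prop:inv} place the optimal number of points for $d_1=d_2=d$ between $\lfloor d/6\rfloor$ and $d$. We do not know its exact value.

\end{document}
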